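# A sharp transition for the Kolmogorov fixed point in a shell model of turbulence

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the GOY shell model at small viscosity $\nu$, as a function of the parameter $\epsilon$ that controls the backward transfer of energy. With the force on the first shell, we prove that non-laminar fixed points exist, that all of them obey Kolmogorov scaling uniformly in $\nu$, and that their dissipation does not vanish with $\nu$. We then prove that their phase spectrum changes abruptly at $\epsilon_c=1-2^{-2/3}=0.37003\ldots$. Below $\epsilon_c$ the number of unstable phase eigenvalues stays bounded as $\nu\to0$. Above $\epsilon_c$ there are at least $(\frac14-o(1))\log_2\nu^{-1}$ real positive ones, the largest is of order $\nu^{-1/2}$, and no fixed point is stable. In this regime time-periodic rotating waves branch from the Kolmogorov fixed points at arbitrarily small viscosities. No computer assistance is used.

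## Introduction

Shell models replace the Navier–Stokes equations by one ordinary differential equation for each octave of wavenumbers. In the model of Gledzer, Ohkitani and Yamada (GOY) [2], one parameter $\epsilon$ sets the strength of the backward coupling. Biferale, Lambert, Lima and Paladin [1] found numerically, with 19 shells and $\nu=10^{-6}$, a fixed point with Kolmogorov scaling. It loses stability at $\epsilon=0.3843\ldots$, and chaos follows shortly after.

That number is not universal, since the computed threshold oscillates with $\log\nu$ [3]. An argument of Biferale based on helicity (see [3,4]) suggests the value $1-\lambda^{-2/3}$, where $\lambda$ is the shell ratio. Kadanoff, Lohse and Schörghofer [5] predicted that, as $\nu\to0$, finitely many eigenvalues are unstable below this value, while above it one third of the inertial phase eigenvalues are real and positive. Their evidence is numerical and heuristic. The same is true of the existing descriptions of the fixed point at small viscosity [3,5,6].

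Rigorous results concern neighbouring problems. Kolmogorov scaling and anomalous dissipation are known for the steady state of the dyadic model, which has no backward transfer [7]. For the Sabra model, logarithmically many unstable directions were obtained in [8], using a force spread over many shells and an explicit steady state that carries no cascade. Inviscid blowup for the GOY model was proved recently [9]. To our knowledge, neither the scaling of the viscous GOY fixed point nor its transition has been proved. We prove both, and we find a family of bifurcations that the predictions above do not contain.

Section 1 fixes the notation. Section 2 classifies the fixed points and proves their scaling. Section 3 locates the transition, and section 4 constructs the rotating waves. The appendix contains an estimate on the dissipation range.

## 1. The GOY model

Shell $n\ge1$ has wavenumber $k_n=\lambda^n$, with $\lambda>1$, and complex velocity $U_n$. The standard ratio is $\lambda=2$. We fix $0<\epsilon<1$ and put
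$$\delta=1-\epsilon,\qquad p=\lambda^{-2/3},\qquad \Lambda=\lambda^4,\qquad \epsilon_c=1-p .$$
After a rescaling and a constant change of phases, the equations of [1] with infinitely many shells are
$$\Big(\frac d{dt}+\nu k_n^2\Big)U_n=-F_n(U^*)+f\,\mathbf 1_{n=s},\tag{1.1}$$
$$F_n(U)=k_nU_{n+1}U_{n+2}-\epsilon k_{n-1}U_{n-1}U_{n+1}-\delta k_{n-2}U_{n-1}U_{n-2},$$
with $U_0=U_{-1}=0$ and $f>0$. The forced shell is $s=4$ in the main part of [1] and $s=1$ in [5]. Fixed points are required to satisfy $\sum k_n^2|U_n|^2<\infty$.

Let $Z$ be the plane of 3-periodic sequences with zero sum over a period, with the maximum norm. For $s=1$ the model is invariant under the rotations
$$U_n\to e^{i\vartheta\chi^0_n}U_n,\qquad \chi^0=(0,1,-1,0,1,-1,\dots)\in Z.\tag{1.2}$$
It also has the *laminar* fixed point $U_1=f/\nu k_1^2$, $U_n=0$ for $n\ge2$.

A *Kolmogorov family* is a set of real fixed points $u$, with arbitrarily small viscosities, such that for one constant $C_0$:

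- $u_n>0$ for all $n\ge s$;
- $|u_n|\le C_0$ for $n\le s+3$;
- $u_n\ge1/C_0$ for $s\le n\le s+3$.

Constants $C,c>0$ may depend on $\lambda,\epsilon,f,s,C_0$, but not on $\nu$ or $n$. We write $a\asymp b$ for $cb\le a\le Cb$.

The linearization at a real fixed point splits into real (magnitude) and imaginary (phase) perturbations [3]. The latter obey $\dot y=Ly$, where
$$L=L(u)=F'(u)-\nu k^2$$
acts on $\ell^2$.

## 2. Static properties

**Theorem 1.** *Let $s=1$, $\lambda>1$ and $0<\epsilon<1$.*

*(a) Every non-laminar fixed point is made strictly positive by a rotation (1.2). A positive fixed point exists whenever $f\sqrt{\epsilon\delta}>\nu^2k_1k_2k_3$.*

*(b) The positive fixed points with $\nu$ small form a Kolmogorov family. In particular $\nu\sum k_n^2u_n^2=fu_1\asymp1$.*

We use the triple products and fluxes of [10]:
$$\Delta_n=k_nU_nU_{n+1}U_{n+2},\qquad \Pi_n=\Delta_n+\delta\Delta_{n-1},\qquad D_n=\nu k_n^2|U_n|^2 .$$
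Multiplying the static equation by $U_n^*$, and using $\Pi_n\to0$, gives
$$\Delta_n+D_n=\epsilon\Delta_{n-1}+\delta\Delta_{n-2}\quad(n>s),\qquad \Pi_n=\sum_{i>n}D_i\quad(n\ge s).\tag{2.1}$$
For $s=1$ we also have $\Pi_1=\Delta_1$ and $fU_1=\sum D_n$.

*Proof of Theorem 1(a).* These identities show that $U_1>0$ and that every $\Delta_n$ is real. (The reality of fixed points was noted in [3].)

Suppose that $n$ is the first index with $U_n=0$. Then $\Pi_{n-1}=0$, so all later shells vanish. Equation $n$ now gives $U_{n-1}U_{n-2}=0$, so $n=2$ and the state is laminar. A non-laminar fixed point therefore has no zero entry, and all its $\Pi_n$ are positive.

Suppose next that $n$ is the first index with $\Delta_n<0$. Then $n\ge2$. From $\Pi_n>0$ we get $\Delta_{n-1}>|\Delta_n|/\delta$, so (2.1) gives $D_n>|\Delta_n|/\delta$. From $\Pi_{n+1}>0$ we get $\Delta_{n+1}>\delta|\Delta_n|$. Hence
$$D_{n+3}=\Lambda D_n\Delta_{n+1}^2/\Delta_n^2>\Delta_{n+1}>\Pi_{n+1},$$
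which contradicts (2.1). So all $\Delta_n$ are positive, and the rotation that makes $U_2$ positive makes every $U_n$ positive.

For existence we use the Leray–Schauder degree [11] in the space $X$ of real sequences with $\sum\delta^{-n}k_n^2u_n^2<\infty$. The map $u\mapsto\tau(\nu k^2)^{-1}(f\mathbf 1_{n=1}-F(u))$ is compact for $0\le\tau\le1$. Its fixed points satisfy $\nu\sum k_n^2u_n^2=\tau fu_1$, and the equation improves any bound $u_n=O(k_n^{-a})$ to $O(k_n^{-2a-1})$. So they are bounded in $X$, and the total degree is $1$.

At the laminar state the linearization is diagonal and negative, except for the block of shells 2 and 3. This block has determinant $\nu^2k_2^2k_3^2-\epsilon\delta k_1^2U_1^2<0$, so the laminar state has index $-1$. The other real fixed points are the positive ones and their images under (1.2) with $\vartheta=\pi$. The positive ones therefore have total degree $1$. ∎

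Now let $s$ be arbitrary, and let $u$ be a real fixed point with $u_n>0$ for $n\ge s$. Put
$$W_n=k_n^{1/3}u_n,\quad t_n=\nu k_n^{4/3},\quad r_n=\frac{\Delta_{n+1}}{\Delta_n},\quad \eta_n=\frac{D_n}{\Delta_n},\quad \xi_n=\frac{\eta_n}{1+\eta_n}.$$
Let $g(r)=\epsilon+\delta/r$, which is the ratio map of [1] rescaled. For $n\ge s$,
$$W_{n+3}=r_nW_n,\qquad D_n=t_nW_n^2,\qquad D_{n+3}=\Lambda r_n^2D_n,\tag{2.2}$$
$$r_{n+1}=(1-\xi_{n+2})\,g(r_n),\tag{2.3}$$
$$\Lambda\,\eta_nr_n=\xi_{n+3}\,(\delta+\epsilon r_{n+1}).\tag{2.4}$$
For $s=1$ we add $r_1=(1-\xi_2)\epsilon$ to (2.3).

If $r_n>1$, then $r_{n+1}<1$, so $\eta_n<1$ by (2.4) and $r_{n-1}\ge\epsilon/2$ by (2.3). Consequently
$$r_n\le\epsilon+2\delta/\epsilon\tag{2.5}$$
for $n\ge s+2$, and for all $n$ if $s=1$.

Let $\Delta_-$ and $\Delta_+$ be the smaller and the larger of $\Delta_s,\Delta_{s+1}$. We define the *dissipation shell* $N$ as the largest index with $D_{s+2}+\dots+D_N\le\Delta_-/2$. It is finite because $\Pi_{s+1}>\Delta_-$. By (2.1) we have $\Delta_-/2\le\Delta_n\le\Delta_+$ for $s\le n\le N$, and
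$$\Delta_{n+1}-\Delta_n=-\delta(\Delta_n-\Delta_{n-1})-D_{n+1}.\tag{2.6}$$
Summing absolute values in (2.6) gives
$$\sum_{s\le n<N}|\log r_n|\le\frac{3\Delta_+}{\epsilon\Delta_-}.\tag{2.7}$$

**Proposition 1.** *In a Kolmogorov family with $\nu$ small, $N=\frac34\log_\lambda\nu^{-1}+O(1)$ and $|W_n|\le C$ for all $n$. Moreover*
$$W_n\asymp1\ \ (s\le n\le N+2),\qquad |r_n-1|\le C(\delta^n+t_n)\ \ (s\le n<N),\qquad r_n\le C/t_n\ \ (n\ge N).$$

*Proof.* The bound $W_n\asymp1$ follows from (2.2) and (2.7). The definition of $N$ then gives $t_N\asymp1$, and solving (2.6) gives the estimate of $r_n-1$. For $n>N$ we have $W_n^2\le\Pi_{s+1}/t_n\le C$. Finally $\nu k_{n+1}k_{n+2}u_{n+1}u_{n+2}\le\Pi_n$, so $\Delta_n\le W_n\Pi_n/t_n$. Apply this at $n+1$, and use $\Pi_{n+1}\le C\Delta_n$ from (2.5). ∎

For Theorem 1(b) we must bound the period-three oscillation. The next lemma says that viscosity cannot be negligible on one shell without being negligible on its neighbours.

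**Lemma 1.** *Let $s=1$. Take a sequence of positive fixed points, and indices $n\ge2$ that may vary along it, such that $\xi_n\to0$. Then $\xi_{n+i}\to0$ for each fixed integer $i$ with $n+i\ge1$.*

*Proof.* By (2.4) and (2.5), $\xi_{n+3l}\to0$ for each fixed $l\ge0$.

Put $Y_m=D_{m-2}^{\delta}D_{m-1}$. The weighted arithmetic–geometric mean inequality gives $g(r)\ge r^{-\delta}$. So (2.2) and (2.3) give
$$Y_{m+3}\ge\Lambda^{1+\delta}(1-\xi_m)^2\,Y_m .$$
Since $Y_{n+3l}\le\Pi_{n+1}^{1+\delta}$ for every $l\ge2$, it follows that $Y_{n+3}=o(\Pi_{n+1}^{1+\delta})$. Now $\xi_m\le D_m/(\epsilon\Pi_{m-1})$ and $\Pi_m$ decreases with $m$, so $\xi_{n+1}^\delta\xi_{n+2}\to0$. Along a subsequence one of the two factors tends to zero.

Let $m\in\{n+1,n+2\}$ be the index of the other factor. Then $\xi_{m+1+3l}$ and $\xi_{m+2+3l}$ tend to zero for each $l\ge0$. The value $g(r)$ lies between $1$ and $1/r$, so three applications of (2.3) give
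$$r_{m+3l+3}\ge\frac{1-o(1)}{\max(1,r_{m+3l})}.$$
Also $r_m\ge\epsilon-o(1)$. Writing each ratio as $\min(1,r)\max(1,r)$, we obtain $r_mr_{m+3}\cdots r_{m+3l-3}\ge\epsilon-o(1)$. Thus
$$\Pi_{m-1}\ge D_{m+3l}\ge\Lambda^l(\epsilon^2-o(1))D_m$$
for every $l$, and so $\xi_m\to0$. Every subsequence has a further subsequence of this kind, which proves the claim for $i\ge0$.

Finally, $r_{n-1}\ge\epsilon(1-\xi_n)$ and $\xi_{n+2}\to0$, so (2.4) gives $\eta_{n-1}\to0$. Repeating this step covers $i<0$. ∎

*Proof of Theorem 1(b).* It is enough to obtain the bounds along a subsequence of an arbitrary sequence with $\nu\to0$.

Since $f=k_1u_2u_3+\nu k_1^2u_1$, we may assume that $u_n/\nu\to\infty$ for some $n\le3$. By (2.1),
$$\xi_{n+1}\xi_{n+2}\le\frac{D_{n+1}D_{n+2}}{\epsilon\delta\Delta_n^2}\le C\frac{\nu^2}{u_n^2}\to0 .$$
By Lemma 1, $\eta_i\to0$ for every fixed $i$. Hence $\Delta_2/\Delta_1\to\epsilon$ and $N\to\infty$.

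By (2.7), $W_n\asymp W_{n'}$ whenever $n\equiv n'\pmod 3$ and $n,n'\le N+2$. The definition of $N$ gives $\Delta_1\le Ct_N\max(W_1,W_2,W_3)^2$. So the largest of $\eta_{N-2},\eta_{N-1},\eta_N$ is bounded below, and by Lemma 1 all three are. Thus $D_n\asymp\Delta_1$ on these three shells, and $u_1\asymp u_2\asymp u_3\asymp u_4$. Then $fu_1=(1+\eta_1)\Delta_1\asymp u_1^3$ gives $u_1\asymp1$. ∎

## 3. The transition in the shell model

Let $\mathcal N$ be the number of distinct eigenvalues $\sigma$ of $L$ with $\operatorname{Re}\sigma\ge0$.

**Theorem 2.** *Consider a Kolmogorov family, with any forced shell $s$, and let $\nu$ be small. Then $\mathcal N\le N+C$, and the moduli of these $\mathcal N$ eigenvalues add up to at most $C\nu^{-1/2}$.*

*(a) If $\lambda>1$ and $\epsilon<\epsilon_c$, then $\mathcal N\le C$. There is a constant $K$ such that every eigenvalue with $K\le|\sigma|\le\nu^{-1/2}/K$ has $\operatorname{Re}\sigma<0$.*

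*(b) If $\lambda\ge2$ and $\epsilon>\epsilon_c$, then for each integer $\ell\ge2$ there is a constant $K$ such that every interval $[\sigma,\lambda^{2\ell}\sigma]\subset[K,\nu^{-1/2}/K]$ contains at least $\ell-1$ eigenvalues. Hence $L$ has at least*
$$\big(\tfrac13-o(1)\big)N=\big(\tfrac14-o(1)\big)\log_\lambda\nu^{-1}$$
*real positive eigenvalues, and the largest is $\asymp\nu^{-1/2}$.*

By Theorem 1, for $s=1$ this covers every non-laminar fixed point. The laminar one is unstable for small $\nu$, so in case (b) *all* fixed points are linearly unstable.

We follow the Evans function method [12]: an eigenvalue is a value of $\sigma$ at which the solutions admissible at large scales meet those admissible at small scales.

**The general bounds.** By Proposition 1, $F'(u)$ is a bounded five-diagonal matrix whose entries in row $n$ are $O(p^{-n})$. Orthonormalize eigenvectors belonging to distinct eigenvalues $\sigma_1,\dots,\sigma_d$ with $\operatorname{Re}\sigma_i\ge0$. This gives vectors $y^i$ with $\langle Ly^i,y^i\rangle=\sigma_i$, so
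$$|\sigma_i|+\nu\|ky^i\|^2\le\sqrt2\,|\langle F'(u)y^i,y^i\rangle|\le C\sum_np^{-n}|y_n^i|^2 .$$
The numbers $\sum_i|y^i_n|^2$ lie in $[0,1]$ and add up to $d$. Therefore
$$\sum_i|\sigma_i|+\tfrac12\nu k_d^2\le\sum_n\big(Cp^{-n}-\tfrac12\nu k_n^2\big)_+\le C\nu^{-1/2}.\tag{3.1}$$
This proves the first assertion of the theorem.

**The ultraviolet plane.** For $n\ge s$ write $y_n=u_n\phi_n$, $\theta_n=\phi_n+\phi_{n+1}+\phi_{n+2}$ and $x_n=\Delta_n\theta_n$. By (2.1), the equations of $Ly=\sigma y$ with $n\ge s+2$ become
$$\sigma u_n^2\phi_n=x_n-\epsilon x_{n-1}-\delta x_{n-2}.\tag{3.2}$$
Let $\mathcal U(\sigma)$ be the space of their solutions with $y\in\ell^2$. If such a solution vanishes on two consecutive and sufficiently remote shells, it vanishes beyond them, because the viscous term dominates there. It then vanishes identically. So $\dim\mathcal U\le2$.

For $\chi\in Z$, substitution shows that (3.2) is solved by any bounded solution of
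$$\phi_n=\chi_n+\sum_{l\ge0}(\theta_{n+3l}-\theta_{n+3l+1}),\qquad \Delta_n\theta_n=-\frac\sigma{1+\delta}\sum_{i\ge n+2}\big[1-(-\delta)^{n+1-i}\big]u_i^2\phi_i .\tag{3.3}$$
Here $|\theta_n|\le|\sigma|b_n\sup_{i\ge n+2}|\phi_i|$, where
$$b_n=\frac1{\Delta_n}\sum_{i\ge n+2}\delta^{n-i}u_i^2\le Cp^n\sum_{i=0}^{(N-n)_+}(p/\delta)^i .$$
For $n\ge N$ this bound follows from $u_i^2\le C\Delta_{i-2}/\nu k_i^2$ and $r_i\le C/t_i$. For $n<N$ one also uses $W_i\asymp1$.

The system (3.3) is of Volterra type. Successive approximation gives a solution $\phi^\chi$, entire in $\sigma$, with
$$|\phi_n^\chi-\chi_n|\le|\chi|\Big[\exp\Big(|\sigma|\sum_{l\ge n}b_l\Big)-1\Big].\tag{3.4}$$
Thus $\mathcal U(\sigma)=\{\phi^\chi:\chi\in Z\}$.

**The infrared plane.** Let $\operatorname{Re}\sigma\ge0$ and $p^{-n_0}\le c|\sigma|$, with $c$ small. The first $n_0$ equations of $(\sigma-L)y=\varrho$ are diagonally dominant. They determine $y_1,\dots,y_{n_0}$ from the next two entries, with
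$$\Big(\sum_{n\le n_0}|y_n|^2\Big)^{1/2}\le|y_{n_0+1}|+|y_{n_0+2}|+2\|\varrho\|/|\sigma| .\tag{3.5}$$
So for large $|\sigma|$ the solutions of $Ly=\sigma y$, with no condition at infinity, form a plane $\mathcal I(\sigma)$. The number $\sigma$ is an eigenvalue exactly when $\mathcal I(\sigma)\cap\mathcal U(\sigma)\ne0$.

**The inertial limit.** Take members of the family and numbers $\sigma$ with $\operatorname{Re}\sigma\ge0$, $|\sigma|\to\infty$ and $\nu^{1/2}|\sigma|\to0$. Choose multiples $j$ of 3 with $|\sigma|p^j\asymp1$. Since $p^N\asymp\nu^{1/2}$, both $j$ and $N-j$ tend to infinity.

By Proposition 1, along a subsequence $W_{j+n}^2$ tends to a positive 3-periodic sequence $w_n$, $\Delta_{j+n}$ tends to a constant $\Delta>0$, and $\sigma p^j/\Delta\to z\ne0$. After a shift by $j$, equation (3.2) becomes
$$z\mu_n\phi_n=(\mathcal T\phi)_n:=\phi_{n+2}+\delta\phi_{n+1}-\phi_{n-1}-\delta\phi_{n-2},\qquad\mu_n=p^nw_n,\quad n\in\mathbb Z.\tag{3.6}$$
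We identify a solution with the vector $(\phi_0,\dots,\phi_3)$, which is $(\phi_j,\dots,\phi_{j+3})$ before the shift.

For $z\ne0$, let $\mathcal I_\infty(z)$ consist of the solutions of (3.6) that are bounded as $n\to-\infty$. For $n_0$ sufficiently negative, the equations with $n\le n_0$, divided by $z\mu_n$, define a contraction in the supremum norm. So $\mathcal I_\infty(z)$ is a plane, holomorphic in $z$, with coordinates $\phi_{n_0+1},\phi_{n_0+2}$.

Iterating $\sup_{i\le n}|\phi_i|\le Cp^{|n|}\sup_{i\le n+2}|\phi_i|$ shows that its unit vectors satisfy
$$|\phi_n|\le C^{|n|}p^{n^2/4}\qquad(n<0),\tag{3.7}$$
locally uniformly in $z$. By (3.5), limits of vectors of $\mathcal I(\sigma)$ lie in $\mathcal I_\infty(z)$. Hence $\mathcal I(\sigma)\to\mathcal I_\infty(z)$.

### Below the threshold

Here $\delta>p$. The period-three pattern $w$ is not known explicitly, so we need an identity that holds for all patterns.

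**Lemma 2.** *Let $p<\delta<1$ and $z\ne0$. Suppose that $\phi\in\mathcal I_\infty(z)$ and that $\phi_n=\chi_n+O(p^n)$ as $n\to+\infty$, with $0\ne\chi\in Z$. Then $\operatorname{Re}z<0$.*

*Proof.* Put $\beta=\delta/p>1$, $m_n=w_{n-1}$, and
$$e_n=p^{-n}(\phi_{n+2}-\phi_{n-1}),\qquad\gamma_n=e_{n+2}-e_{n-1}.$$
Equation (3.6) gives successively
$$zw_n\phi_n=e_n+\beta e_{n-1},\qquad zp^nm_ne_n=\gamma_n+\beta\gamma_{n-1}.\tag{3.8}$$
The sequence $e$ is bounded and $\beta>1$, so the second equation gives $\gamma_n=O(p^n)$. Thus $e$ approaches a 3-periodic sequence $e^\infty$ at $+\infty$. At $-\infty$ it decays by (3.7).

Define
$$\alpha=\frac{\beta^2-p}{\beta^3-1},\qquad A_n=\alpha(\beta^2m_n+\beta m_{n+1}+m_{n+2}),\qquad a_n=A_n-\beta m_n .$$
Then $\alpha\beta=(\beta^3-\delta)/(\beta^3-1)>1$. One checks that $\beta a_n+pm_n=A_{n+1}$ and $a_n\ge m_{n+1}+pm_{n-1}$.

Multiply the second equation of (3.8) by the conjugate of $a_ne_n+pm_{n+1}e_{n+1}+m_{n-1}e_{n-1}$, and sum over $n$. The result is
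$$z\mathcal E=\sum_ne_n^*\big(m_n\gamma_{n+1}+A_n\gamma_n+A_{n+1}\gamma_{n-1}+\delta m_n\gamma_{n-2}\big),\tag{3.9}$$
where
$$\mathcal E=\sum_np^nm_n\big(a_n|e_n|^2+2pm_{n+1}\operatorname{Re}e_ne_{n+1}^*\big)\ge\sum_np^nm_nm_{n+1}|e_n+pe_{n+1}|^2\ge0 .$$

Take real parts in (3.9), and let $\sum_r$ denote a sum over one period. We have
$$2\operatorname{Re}e_n^*\gamma_{n+1}=|e_{n+3}|^2-|e_n|^2-|\gamma_{n+1}|^2,\qquad 2\operatorname{Re}e_n^*\gamma_{n-2}=|e_n|^2-|e_{n-3}|^2+|\gamma_{n-2}|^2 .$$
So the two outer terms of (3.9) contribute
$$\frac{1+\delta}2\sum_rm_r|e_r^\infty|^2-\frac{1-\delta}2\sum_nm_n|\gamma_{n+1}|^2 .$$
The two middle terms telescope to $\sum_rA_r\operatorname{Re}\,e_r^\infty e_{r-1}^{\infty*}$. By the definition of $A_r$ this equals
$$\alpha\sum_rm_r\Big[\operatorname{Re}\,(e_r^\infty+\beta e_{r-1}^\infty)(e_{r+1}^\infty+\beta e_r^\infty)^*-\beta|e_r^\infty|^2\Big].$$
Now $e_r^\infty+\beta e_{r-1}^\infty=zw_r\chi_r$ by (3.8), and $\sum_r\operatorname{Re}\chi_r\chi_{r+1}^*=-\frac12\sum_r|\chi_r|^2$ on $Z$. Altogether,
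$$\mathcal E\operatorname{Re}z=-\frac{1-\delta}2\sum_nm_n|\gamma_{n+1}|^2-\Big(\alpha\beta-\frac{1+\delta}2\Big)\sum_rm_r|e_r^\infty|^2-\frac\alpha2|z|^2w_0w_1w_2\sum_r|\chi_r|^2 .$$
The right side is strictly negative. ∎

*Proof of Theorem 2(a).* We claim that for $K$ large the following holds. Let $\operatorname{Re}\sigma\ge0$ and $K\le|\sigma|\le\nu^{-1/2}/K$. If $y_n=u_n\phi_n^\chi$ for $n\ge s$ and $\varrho=(\sigma-L)y$, then
$$|\chi|\le\|\varrho\|.\tag{3.10}$$
Otherwise we can take an inertial limit with $|\chi|=1>\|\varrho\|$. Since $b_n\le Cp^n$, (3.4) shows that the limit satisfies $\phi_n=\chi_n+O(p^n)$. By (3.5) it lies in $\mathcal I_\infty(z)$, with $\operatorname{Re}z\ge0$. This contradicts Lemma 2.

Taking $\varrho=0$ in (3.10) and (3.5) excludes eigenvalues with $\operatorname{Re}\sigma\ge0$ from this range. By (3.1), at most $CK$ of them have $|\sigma|>\nu^{-1/2}/K$.

It remains to count those with $|\sigma|<K$. Only the first $s+1$ entries of $\varrho$ can be nonzero. Let $\mathcal M(\sigma)$ be the square matrix that sends $(y_1,\dots,y_{s-1},\chi)$ to these entries. Its determinant is entire, vanishes at every eigenvalue, and is bounded by $Ce^{C|\sigma|}$ by (3.4). By (3.10) and (3.5), $\mathcal M(K)^{-1}$ is bounded uniformly in $\nu$, so $|\det\mathcal M(K)|\ge c$. Jensen's formula centred at $K$ bounds the number of zeros with $|\sigma|<K$, uniformly in $\nu$. ∎

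### Above the threshold

Here $\delta<p$, and the helicity $\sum(-\delta)^{-n}u_n^2$ is dominated by the shells near $N$. As anticipated in [5], it supplies a new boundary condition. We must show that this condition is never empty.

By Proposition 1, every sequence with $\nu\to0$ has a subsequence along which $\lambda^{N/3}u_{N+n}\to\hat u_n$ for all $n\in\mathbb Z$. We call $\hat u$ a *viscous profile* and put
$$H_m=\sum_{n\equiv m\ (\mathrm{mod}\ 3)}(-\delta)^{-n}\hat u_n^2 .$$

**Lemma 3.** *Let $\lambda\ge2$, $\kappa=(\delta/p)^3<1$ and $r_*=\min(0.8,\sqrt{2\kappa})$. Every viscous profile is positive, and has a first index $a$ at which its ratio satisfies $r_a<r_*$. Moreover $r_{n+1}\le0.44\,r_n$ for $n\ge a$, and $(-1)^mH_m>0$ for $m=a+1$ and $m=a+2$.*

The proof is in the appendix. In particular, $H_0,H_1,H_2$ are never all equal.

*Proof of Theorem 2(b).* We take an inertial limit with $\sigma>0$, along which $N \bmod 3$ is constant and the viscous profile converges.

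*Step 1: a basis of solutions.* Let $\mathcal Y_q$ be the space of sequences with $\phi_{n+3}=q\phi_n$. In terms of the shift $(S\phi)_n=\phi_{n+1}$ we have $\mathcal T=(S+\delta)(S-S^{-2})$. So $\mathcal T$ is invertible on $\mathcal Y_q$ unless $q=1$ or $q=-\delta^3$. In the norm $\max|q|^{-n/3}|\phi_n|$ its inverse is $O(|q|^{2/3})$ as $q\to0$. Multiplication by $\mu$ sends $\mathcal Y_q$ to $\mathcal Y_{q/\lambda^2}$. Hence the series
$$\phi[v](z)=\sum_{l\ge0}(z\mathcal T^{-1}\mu)^lv$$
is entire and solves (3.6), both for 3-periodic $v$ and for $v_n=(-\delta)^n$. These solutions span the solution space. In particular, every solution approaches a 3-periodic sequence at $+\infty$, with error $O(p^n)$.

*Step 2: the limit of the ultraviolet plane.* Take unit vectors $\phi=\phi^\chi\in\mathcal U(\sigma)$ converging to a solution of (3.6) with periodic asymptote $v$.

Between shells $j$ and $N$, the transfer matrix of (3.2) differs by $O(\delta^n+t_n+p^{n-j})$ from that of $\mathcal T\phi=0$. The latter has the simple eigenvalues $1,e^{\pm2\pi i/3},-\delta$, so its powers are bounded. The errors have bounded sum, so $\phi$ is uniformly bounded on $[j,N]$.

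For fixed $M$, the errors on $[j+M,N-M]$ sum to $O(p^M)+o(1)$. Hence $\phi_n=v_n+O(p^M)+o(1)$ near $n=N-M$. On the other hand $\sigma p^N\to0$, so (3.4) gives $\phi_n=\chi_n+o(|\chi|)$ uniformly for $n\ge N-M$. It follows that $\chi\to v$, that $v\in Z$, and that $\phi$ is uniformly bounded on $[j,\infty)$.

From (3.3) we obtain the helicity balance
$$x_{j+1}-x_j=-\sigma\sum_{i\ge j+2}(-\delta)^{j+1-i}u_i^2\phi_i .$$
Its left side is bounded. Multiply by $(-\delta)^{N-j-1}p^{-N}/\sigma$, which is $O((\delta/p)^{N-j})$ and tends to zero. Dominated convergence gives
$$\sum_{m=0}^2H_mv_{N+m}=0 .$$
By Lemma 3 this confines $v$ to a line in $Z$, spanned by a real vector $\bar\chi$ that does not depend on $z$. Comparing dimensions,
$$\mathcal U(\sigma)\to\mathcal U_\infty(z):=\operatorname{span}(\psi,\psi'),\qquad\psi=\phi[\bar\chi],\quad\psi'=\phi[(-\delta)^n].$$

*Step 3: a change of sign.* For two solutions $\phi,\phi'$ write $[i,l]=\phi_i\phi_l'-\phi_l\phi_i'$.

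Let $z>0$ and let $n$ be very negative. The element of $\mathcal I_\infty(z)$ with $(\phi_n,\phi_{n+1})=(0,1)$ has $z\mu_{n-1}\phi_{n-1}=1+o(1)$, so $\phi_{n-1}>0$. Therefore $[n-1,n]$ and $[n,n+1]$ have opposite signs for any real basis of $\mathcal I_\infty(z)$. We orient this plane by requiring $(-1)^n[n,n+1]>0$ for very negative $n$. Let $E(z)$ be the $4\times4$ determinant of an oriented orthonormal basis followed by $\psi,\psi'$.

The shift $S^3$ sends solutions at $z$ to solutions at $z/\lambda^2$, and it produces three minus signs:

- it multiplies the determinant by $-\delta^3$, because the transfer matrix of (3.6) has determinant $-\delta$;
- it reverses the orientation of $\mathcal I_\infty$;
- it sends $(\psi,\psi')$ at $z$ to $(\psi,-\delta^3\psi')$ at $z/\lambda^2$.

Hence
$$\operatorname{sign}E(z/\lambda^2)=-\operatorname{sign}E(z).\tag{3.11}$$

*Step 4: the zeros of $E$ are isolated.* Suppose not. By holomorphy, $\mathcal U_\infty(z)$ then meets $\mathcal I_\infty(z)$ for every $z\ne0$. For the pair $\psi,\psi'$ put
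$$P_n=[n,n+1],\qquad Q_n=[n-1,n+1],\qquad R_n=[n-1,n+2].$$

For $|z|=1$, backward induction in (3.6) bounds every unit solution by $C^{|n|}p^{-n^2/4}$ for $n<0$. The plane $\mathcal U_\infty(z)$ has an orthonormal basis one of whose members obeys (3.7). So $|P_n(z)|\le C^{|n|}$ for $n<0$. Since $P_n(\lambda^{2l}z)=(-\delta^3)^lP_{n-3l}(z)$, the entire functions $P_n$ grow polynomially. They are therefore polynomials, of bounded degree. They do not all vanish, because $P_n(0)=-(-\delta)^n(\delta\bar\chi_n+\bar\chi_{n+1})$. Let $d$ be their largest degree.

Taking the bracket of (3.6) with the indices $n$, $n-1$ and $n+1$ gives
$$\begin{aligned}Q_{n+1}+\delta Q_{n-1}+\delta P_n+P_{n-1}&=0,\\ R_n+\delta Q_n-z\mu_nP_{n-1}+\delta P_{n-2}&=0,\\ P_{n+1}+z\mu_nP_n+Q_n+\delta R_{n-1}&=0 .\end{aligned}$$
Denote the coefficient of $z^l$ by a superscript $(l)$. The shift $S^6$ multiplies $P^{(l)}$ and $Q^{(l)}$ by the positive number $\delta^6\lambda^{-4l}$.

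The first identity gives $S^6Q^{(d+1)}=-\delta^3Q^{(d+1)}$, so $Q^{(d+1)}=0$. The other two then give $\mu_nP_n^{(d)}=-\delta\mu_{n-1}P_{n-2}^{(d)}$. Thus $P^{(d)}_{n+6}$ is also a negative multiple of $P^{(d)}_n$, so $P^{(d)}=0$. This contradicts the choice of $d$.

*Step 5: conclusion.* If (b) failed for some $\ell$ and every $K$, the offending intervals would give an inertial limit, in which they converge to $[z_0,\lambda^{2\ell}z_0]$. By Step 4 there is $z_1\in(z_0,\lambda^2z_0)$ with $E(z_1)\ne0$. By (3.11), $E$ alternates in sign at the $\ell$ points $z_1,\lambda^2z_1,\dots,\lambda^{2\ell-2}z_1$.

The planes $\mathcal I$ and $\mathcal U$ are real and continuous in $\sigma$. Their convergence was shown along every convergent sequence of values of $z$, so it is uniform on compact intervals. Project continuous oriented bases of the limit planes orthogonally onto them. The resulting determinants converge uniformly to $E$, so they eventually have $\ell-1$ zeros in the interval. Each zero is an eigenvalue, which is a contradiction.

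The range $[K,\nu^{-1/2}/K]$ contains $N/(3\ell)-O(1)$ disjoint intervals of this kind, and $\ell$ is arbitrary. This gives the count. The case $\ell=2$ and (3.1) give the size of the largest eigenvalue. ∎

## 4. Rotating waves

Periodic orbits of the GOY model are known in closed form without force and viscosity, and numerically with them [13]. Lemma 3 produces periodic orbits of the forced viscous model, close to the Kolmogorov fixed points.

**Theorem 3.** *Let $s=1$, $\lambda\ge2$ and $\epsilon>\epsilon_c$. There is $B>1$ with the following property. For each small $\nu_1$, and each sufficiently small $\Omega>0$, equation (1.1) has a non-constant solution*
$$U_n(t)=e^{i\Omega\chi_n^0t}\,V_n$$
*for some $\nu\in[\nu_1/B,\nu_1]$. As $\Omega\to0$, the pair $(\nu,V)$ approaches the set of positive fixed points.*

*Proof.* Put $\omega_n=1-(-\delta)^{1-n}$ and $J(V)=\sum\omega_n\chi_n^0|V_n|^2$. We first show that, for large $n\equiv1\pmod3$, every positive fixed point with $\nu$ small satisfies
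$$r_n=r_*/2\quad\Longrightarrow\quad(-1)^{n+1}J(u)>0 .\tag{4.1}$$
Take a sequence with $r_n=r_*/2$ and $n\to\infty$. By Proposition 1, $n-N$ is bounded, so we may suppose it constant and pass to a viscous profile. Since $0.44\,r_*<r_*/2<r_*$, Lemma 3 forces $a=n-N$. Then
$$(-\delta/p)^NJ(u)\to\delta\,(H_{a+1}-H_{a+2}),$$
and the limit has the sign of $(-1)^{a+1}$. This proves (4.1).

By Proposition 1 we can choose $B$ so that, for every small $\nu_1$, some large $n\equiv1\pmod3$ has the following property. At all positive fixed points, both $r_n$ and $r_{n+3}$ are below $r_*/2$ when $\nu=\nu_1$, and above $r_*/2$ when $\nu=\nu_1/B$. Let $\mathcal K\subset[\nu_1/B,\nu_1]\times X$ be the compact set of positive fixed points.

With $V=v+iy$, the equations for a rotating wave are
$$\nu k^2v+F(v)-f\mathbf 1_{n=1}=F(y)+\Omega\chi^0y,\qquad L(v)y=\Omega\chi^0v .\tag{4.2}$$
Impose $y_2=0$, and omit for the moment the component $n=2$ of the second equation. After division by $\nu k^2$, the remaining operator acting on $y$ is minus the identity plus a compact operator.

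This operator is injective on $\mathcal K$. Indeed, a null vector lies in $\mathcal U(0)$, so $y=u\chi$ with $\chi\in Z$. The first component of the equation reads $-f\chi_1=0$, and $\chi_2=0$, so $\chi=0$. Hence near $\mathcal K$ we can solve continuously for $y=O(\Omega)$.

The first equation of (4.2) is now a compact $O(\Omega^2)$ perturbation of the static equation. By the proof of Theorem 1(a), it has degree $1$ in a small neighbourhood of $\mathcal K$. For small $\Omega$, the Leray–Schauder continuation theorem [11] gives a connected set of solutions in this neighbourhood joining $\nu=\nu_1/B$ to $\nu=\nu_1$.

On this set each of the ratios $r_n=\lambda v_{n+3}/v_n$ and $r_{n+3}$ takes the value $r_*/2$. By compactness, (4.1) remains true near $\mathcal K$. So $J$ takes both signs on the set, and vanishes at some point of it.

Finally, conservation of energy and helicity gives $\sum\omega_nV_nF_n(V)=0$, and $\omega_1=0$. Multiply the wave equation by $\omega_nV_n^*$, sum, and take the imaginary part. This shows that the residual of the omitted equation is $\Omega J(V)/(\omega_2v_2)$. It vanishes at the point just found. The solution is non-constant because $v_2\ne0$. ∎

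## 5. Conclusions

With the force on the first shell, the Kolmogorov fixed point observed in [1,5] exists for every $0<\epsilon<1$ and all small viscosities, and every non-laminar fixed point is of this type. For the standard shell ratio, its number of unstable phase eigenvalues is bounded for $\epsilon<1-2^{-2/3}$ and is of order $\log\nu^{-1}$ for $\epsilon>1-2^{-2/3}$. The second range contains the usual value $\epsilon=1/2$. It also contains the interval $0.3701\le\epsilon\le0.3843$, where the fixed point was stable at the Reynolds number of [1]. Throughout this range, rotating waves branch off at least once in every window of fixed length in $\log\nu$.

For the force on the fourth shell, Theorem 2 applies to any Kolmogorov family, but we do not prove that one exists. Numerically that branch can end in a fold [3].

We have also not proved full stability below $\epsilon_c$. A bounded number of phase eigenvalues at the two ends of the inertial range remain undecided, as does the magnitude sector. The case $\epsilon=\epsilon_c$, the matching upper bound $\mathcal N\le(\frac13+o(1))N$, and the existence of the strange attractor seen in [1] remain open.

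## Appendix

We prove Lemma 3. A viscous profile solves the unforced static equations on $\mathbb Z$ with viscosity $\lim t_N$. It satisfies (2.1), and it is positive for $n\le2$. The argument in the proof of Theorem 1(a) shows that it has no zero entry. So (2.2)–(2.5) hold on $\mathbb Z$. By Proposition 1, $r_n\to1$ at $-\infty$ and $r_n\to0$ at $+\infty$, so the index $a$ exists. Below we use $\Lambda\ge16$ and $\delta<0.63$.

**Bounds on the ratios.** Write $\sup r_n=1+y$, with $y\ge0$. If $r_n>1$, then $r_{n+1}<1$ and $\eta_n<1/16$, so $r_n\le g\big(\frac{16}{17}g(1+y)\big)$. Taking the supremum gives
$$y\le\delta\Big(\frac{1+y}{16}+\delta y\Big),\qquad\text{so}\qquad y\le\frac{\delta}{16-16\delta^2-\delta}\le\frac\delta9 .$$
Hence $r_n\le1.07$, $g(r_n)\ge0.95$ and $\delta+\epsilon r_n\le1.03$ for all $n$. Then (2.4) gives
$$\eta_nr_n\le0.065\,\xi_{n+3}.\tag{A1}$$

If $r_n\le0.8$, then (2.3) gives $\eta_{n+1}\ge(0.95-r_n)/r_n$. By (2.4),
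$$r_{n+1}\le\frac{(\delta+\epsilon r_{n+2})\,r_n}{16\,(0.95-r_n)}\le0.44\,r_n .\tag{A2}$$
This is the decay claimed in the lemma. It gives $r_{a+1}\le0.352$, and then $r_{a+2}\le0.11\,r_{a+1}\le0.04$. Using (A2) again, with $\delta+\epsilon r_{a+2}\le0.65$, gives $r_{a+1}\le0.271\,r_a$. Since $r_a^2<2\kappa$,
$$r_{a+1}^2/\kappa\le0.15,\qquad r_{a+2}^2/\kappa\le0.002 .\tag{A3}$$

**Reduction to the left tail.** Put $h_n=\delta^{-n}\hat u_n^2$, so that $h_{n+3}/h_n=r_n^2/\kappa$. Define
$$T_m=\frac1{h_m}\sum_{l\ge0}(-1)^lh_{m-3l},\qquad\text{so that}\qquad T_{m+3}=1-\frac{\kappa T_m}{r_m^2}.$$
We have $(-1)^mH_m=\sum_{l\in\mathbb Z}(-1)^lh_{m+3l}$. For $m>a$ the terms with $l\ge1$ decrease in modulus, so
$$(-1)^mH_m\ge h_m\,(T_m-r_m^2/\kappa).$$
By (A3), it suffices to show that $T_{a+1}>0.15$ and $T_{a+2}>0.002$.

**The case $\kappa\le0.32$.** Here $r_*^2=2\kappa$, so $\kappa/r_m^2\le1/2$ for $m<a$. The alternating series for $T_{a+1}$ and $T_{a+2}$ are then at least $1/2$.

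**The case $\kappa>0.32$.** Here $r_m\ge0.8$ for $m<a$. By (A1), $\eta_m\le0.082\min(1,\eta_{m+3})$ for these $m$. So $\eta_m\le0.082^{\,l+1}$ for $m\le a-1-3l$ and $l\ge0$.

For $r\ge0.8$ the logarithmic derivative of $g$ has modulus $\delta/(\epsilon r+\delta)\le0.7$. So (2.3) gives $|\log r_m|\le0.7\,|\log r_{m-1}|+\eta_{m+1}$ for $m\le a$. Iterating from $-\infty$,
$$|\log r_m|\le0.082^{\,l+1}/0.3\qquad(m\le a-2-3l).$$

Let $m\le a-2$. Then $\sum_{l\ge1}|\log r_{m-3l}|\le0.0245$. With $\pi_l=\prod_{i=1}^lr_{m-3i}^{-2}$ we have $T_m=\sum_{l\ge0}(-\kappa)^l\pi_l$, and so
$$|(1+\kappa)T_m-1|=\Big|\sum_{l\ge1}(-\kappa)^l(\pi_l-\pi_{l-1})\Big|\le e^{0.049}-1\le0.051 .$$

Taking $m=a-2$ gives $\kappa T_{a-2}\le0.526$. Hence $T_{a+1}\ge1-0.526/0.64>0.17$.

Taking $m=a-4$, and using $r_{a-4}\le1.07$, gives $T_{a-1}\le1-0.82\,\kappa/(1+\kappa)$. Therefore
$$\kappa T_{a-1}\le\frac{\kappa(1+0.18\,\kappa)}{1+\kappa}\le0.59,$$
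and $T_{a+2}\ge1-0.59/0.64>0.07$. ∎
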